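# Kelly-Width Is Unbounded on DAG-Width Five and NP-Complete at Width Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly-width and DAG-width are two extensions of treewidth to directed graphs. Hunter and Kreutzer conjectured in 2008 that they agree up to a constant factor, and DAG-width is known to be at most quadratic in Kelly-width.

Our main result is that there is no bound at all in the other direction. We construct digraphs on $n$ vertices that have DAG-width at most five and Kelly-width $\Omega(\log n/\log\log n)$, which is optimal up to the factor $\log\log n$. The same digraphs show that the cost of monotonicity in the directed inert robber game is unbounded, and that taking a butterfly minor can raise Kelly-width from five to arbitrarily large values.

We also settle whether Kelly-width at most $k$ can be recognized in polynomial time for each fixed $k$. The problem is NP-complete for every fixed $k\ge 4$, even on digraphs that become acyclic after deleting $k$ vertices. The accounting of elimination costs in the hardness proof resembles the one that underlies a kernel lower bound of Bodlaender, Jansen, and Kratsch.

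## 1 Introduction

Elimination orderings give a simple way to define treewidth: remove the vertices one by one, turn the neighborhood of each removed vertex into a clique, and minimize the largest degree encountered. The process has a directed version, which models Gaussian elimination on nonsymmetric matrices [9]. This paper concerns the resulting measure, the *Kelly-width* of Hunter and Kreutzer [6]. A second extension of treewidth, the *DAG-width* of Berwanger et al. [3], starts from the game in which cops chase a visible robber. On symmetric digraphs both measures equal the treewidth plus one.

Hunter and Kreutzer conjectured that the two measures are within a constant factor of each other on all digraphs [6]. Amiri et al. [1] proved that Kelly-width $k$ implies DAG-width $\mathcal{O}(k^2)$. To our knowledge, it has remained open whether Kelly-width is bounded by any function of DAG-width.

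The conjecture is tied to a question about graph searching. Kelly-width is the number of cops needed to catch an invisible, inert robber by a *monotone* strategy [6]. On undirected graphs monotonicity requires no extra cops [5]. Kreutzer and Ordyniak [7] found digraphs on which it costs a constant factor, and raised the question of bounding this cost in general.

Our main result answers both questions in the negative. There are digraphs of arbitrarily large Kelly-width that have DAG-width at most five, and on which five cops catch an inert robber (Section 3). Together with [1], this shows that bounded Kelly-width is a strictly stronger property of a digraph class than bounded DAG-width.

We then turn to computation. For fixed $k$, DAG-width at most $k$ can be recognized in polynomial time [3]. The same question for Kelly-width was left open in [6], and Meister, Telle, and Vatshelle [8] gave a polynomial-time algorithm for $k=2$. We study it through the following problem.

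> KELLY-WIDTH PARAMETERIZED BY A MODULATOR TO AN ACYCLIC DIGRAPH
> **Instance:** A digraph $D$, a positive integer $k$, and a set $Q\subseteq V(D)$ such that $D-Q$ is acyclic.
> **Parameter:** $|Q|$.
> **Question:** $\mathbf{kw}(D)\le k$?

We prove that this problem is NP-complete for every fixed value $k=|Q|\ge4$ (Section 4). Unless P = NP, computing Kelly-width is therefore not in XP, whether parameterized by the width or by the modulator.

Elimination costs are also analyzed in the kernel lower bound of Bodlaender, Jansen, and Kratsch [4] for PATHWIDTH and TREEWIDTH, which builds on a reduction of Arnborg et al. [2]. In their construction many instances share one small set of vertices. Eliminating a vertex of an instance trades it for representatives in the shared set, and the trades are balanced so that the cost of an elimination is a fixed base value plus a signed count of earlier eliminations.

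In a digraph, each vertex can keep such a count over its own few out-neighbors, so a shared set of four vertices suffices. A vertex can then demand that certain vertices are gone while others are still present. Our hardness proof encodes a formula in such demands. Our main construction nests them so that they cannot all be met, however large the width bound. Its skeleton, a tree directed away from the root together with a tree directed towards it, resembles the example with which Berwanger et al. [3] show that reversing arcs changes DAG-width.

## 2 Preliminaries

All digraphs are finite and have no loops or parallel arcs. For $R\subseteq V(D)$ we write $N^+(R)$ for the set of vertices outside $R$ that have an in-neighbor in $R$. We abbreviate $R\cup\{v\}$ to $R+v$ and $R\setminus\{v\}$ to $R-v$.

To *eliminate* a vertex $v$ means to add all arcs $(u,w)$ with $u\neq w$ for which $(u,v)$ and $(v,w)$ are arcs, and then to delete $v$. An *elimination ordering* is a linear order of $V(D)$. The *cost* of a vertex is its out-degree at the moment it is eliminated, and the cost of the ordering is the largest cost of a vertex. We use the following characterization as the definition of the Kelly-width $\mathbf{kw}(D)$.

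**Proposition 1 ([6]).** *A digraph has Kelly-width at most $k$ if and only if it has an elimination ordering of cost at most $k-1$.*

The next lemma is standard and follows by induction on the number of eliminated vertices.

**Lemma 1 (Cf. [6,9]).** *The cost of $v$ equals the number of vertices $w$ after $v$ such that $D$ has a directed path from $v$ to $w$ whose internal vertices all precede $v$.*

In particular, in an ordering of cost at most $c$, every vertex is followed by at most $c$ of its out-neighbors.

A *DAG-decomposition* [3] of $D$ is an acyclic digraph with a bag $X_d\subseteq V(D)$ for each node $d$, subject to the conditions below. Here $X_{\succeq d}$ is the union of the bags of all nodes reachable from $d$, including $d$.

- Every vertex of $D$ is in some bag.
- If $d'$ lies on a directed path from $d$ to $d''$, then $X_d\cap X_{d''}\subseteq X_{d'}$.
- For each arc $(d,d')$ we have $N^+(X_{\succeq d'}\setminus X_d)\subseteq X_d\cap X_{d'}$, and for each source $d$ we have $N^+(X_{\succeq d})=\emptyset$.

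Its width is the largest size of a bag. The *DAG-width* of $D$ is the minimum width of a DAG-decomposition.

In the *inert robber game*, a strategy for $k$ cops is a sequence $\emptyset=C_0,C_1,\dots,C_m$ of sets of at most $k$ vertices. The robber starts anywhere and stays put in step $i$ unless his vertex is in $C_i$. In that case he runs along a directed path avoiding $C_{i-1}\cap C_i$ to a vertex outside $C_i$, and he is caught if there is no such path. The strategy is *winning* if it catches every robber. It is *monotone* if no step adds a vertex to the set of possible robber positions. The least number of cops with a monotone winning strategy is $\mathbf{kw}(D)$ [6].

We obtain upper bounds for DAG-width and for this game from a single certificate.

**Definition 1.** A *state* is a pair $(R,\Gamma)$ of disjoint vertex sets with $R\neq\emptyset$ and $N^+(R)\subseteq\Gamma$. A *$k$-plan* is a finite family of states that contains $(V(D),\emptyset)$. Each member $(R,\Gamma)$ has a *pivot* $p\in R$ and a list of *successors* in the family, such that:

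- $|\Gamma+p|\le k$,
- every successor $(R',\Gamma')$ satisfies $\Gamma'\subseteq\Gamma+p$, and
- the union of the sets $R'$ over all successors is $R-p$.

**Lemma 2 (Cf. [3,6]).** *If $D$ has a $k$-plan, then $D$ has DAG-width at most $k$, and $k$ cops have a winning strategy in the inert robber game on $D$.*

The routine proof is given in Appendix A.

## 3 Separating Kelly-width from DAG-width

### 3.1 The construction

Fix $h\ge1$, and take the rooted tree in which every inner node has $4h$ children and all leaves have depth $h$. Group the children of each inner node into $2h$ pairs. Call one child in each pair *keeping* and the other *renewing*.

The digraph $D_h$ has the following vertices.

- Every node $v$ has an *entry* $q_v$.
- Every pair of children has one *link*, which the two children share. We write $y(u)$ for the link of a child $u$, and $Y_v$ for the set of the $2h$ links of the children of $v$.
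- The root $r$ has a link $y(r)$ of its own.

We assign a *waiting set* to each node, from the root downwards. Put $W(r):=\emptyset$, and for a child $u$ of $v$ put

$$W(u):=\begin{cases}W(v)&\text{if $u$ is keeping,}\\ Y_v-y(u)&\text{if $u$ is renewing.}\end{cases}$$

The arcs of $D_h$ are as follows.

- For each inner node $v$, there is an arc from $q_v$ to $q_u$ for every child $u$ of $v$.
- For each inner node $v$, there are arcs from every link in $Y_v$ to $q_v$ and to $y(v)$.
- For each leaf $v$, there are arcs from $q_v$ to $y(v)$ and to every vertex of $W(v)$.

The tree has at most $\frac43(4h)^h$ nodes, so $D_h$ has at most $3(4h)^h$ vertices. Every nonempty waiting set $W(v)$ is contained in $Y_w$ for a proper ancestor $w$ of $v$, and then $N^+(W(v))=\{q_w,y(w)\}$. Note also that $y(v)\notin W(v)$ for all $v$.

The entry of a leaf faces two demands. It cannot be eliminated cheaply until enough of its waiting set is gone. On the other hand, the chain of links above the leaf must not be gone, since each eliminated link is traded for an entry and the next link.

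### 3.2 Upper bound on the DAG-width

**Lemma 3.** *The digraph $D_h$ has a $5$-plan.*

*Proof.* For a node $v$, let $T_v$ consist of the entries $q_x$ of all nodes $x$ in the subtree rooted at $v$, together with the sets $Y_x$ of the inner nodes $x$ of that subtree. Define

$$R_v:=T_v\cup W(v),\qquad \Gamma_v:=N^+(W(v))+y(v).$$

These sets are disjoint and $|\Gamma_v|\le3$. The waiting set of a leaf in the subtree of $v$ either equals $W(v)$ or is contained in $T_v$. Hence every arc leaving $T_v$ ends in $W(v)+y(v)$, and $(R_v,\Gamma_v)$ is a state.

Let $u$ be a child of $v$. The set $N^+(W(u))$ equals $N^+(W(v))$ or $\{q_v,y(v)\}$, and the out-neighbors of $y(u)$ are $q_v$ and $y(v)$. Thus

$$N^+(W(u))\cup N^+(\{y(u)\})\subseteq\Gamma_v+q_v. \tag{1}$$

Moreover, as $u$ ranges over the children of $v$, the sets $T_u+y(u)$ have union $T_v-q_v$. Each $W(u)$ lies in $Y_v\cup W(v)$, and it equals $W(v)$ for a keeping child. Therefore

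$$\bigcup_{u\text{ child of }v}\bigl(R_u+y(u)\bigr)=R_v-q_v. \tag{2}$$

By (1) and (2), the pair $(R_u+y(u),\Gamma_v+q_v)$ is a state. The plan consists of the following members.

1. The state $(V(D_h),\emptyset)$ has pivot $y(r)$ and the single successor $(R_r,\Gamma_r)$.
2. For an inner node $v$, the state $(R_v,\Gamma_v)$ has pivot $q_v$. Its successors are the states $(R_u+y(u),\Gamma_v+q_v)$ for the children $u$ of $v$.
3. For a child $u$ of $v$, the state $(R_u+y(u),\Gamma_v+q_v)$ has pivot $y(u)$ and the single successor $(R_u,\Gamma_u)$.
4. For a leaf $v$, the state $(R_v,\Gamma_v)$ has pivot $q_v$. Its successors are the states $(\{w\},\Gamma_v)$ for $w\in W(v)$, each of which has pivot $w$ and no successor.

The conditions on successors follow from (2) in Item 2 and from (1) in Item 3. They are immediate in the other two items. The second component of every state has at most four vertices, so this is a $5$-plan. □

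### 3.3 Lower bound on the Kelly-width

Given an ordering, we walk down the tree, and renew the waiting set whenever this makes the wait longer. At the leaf we reach, the waiting set has outlasted every link on the way.

**Lemma 4.** *Every elimination ordering of $D_h$ has cost at least $h$.*

*Proof.* Assume for contradiction that $\prec$ is an ordering of cost at most $h-1$.

*Claim.* There is a path $r=v_0,v_1,\dots,v_h$ from the root to a leaf such that for $1\le j\le h$:

1. $q_{v_j}\prec q_{v_{j-1}}$, and
2. there is a set $L_j\subseteq W(v_j)$ of $h$ vertices, all of which come after all of $y(v_1),\dots,y(v_j)$.

*Proof.* Suppose that $v_0,\dots,v_j$ have been chosen, where $0\le j<h$. Let $L$ consist of the last $h$ vertices of $Y_{v_j}$. If $j=0$, or if the first vertex of $L$ comes after the first vertex of $L_j$, we will move to a renewing child. Otherwise we will move to a keeping child.

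There are $h$ children of the chosen kind whose link is not in $L$. Their entries are out-neighbors of $q_{v_j}$, so at most $h-1$ of these entries come after $q_{v_j}$. Let $v_{j+1}$ be one of these children whose entry precedes $q_{v_j}$. This gives the first property. Observe that $y(v_{j+1})$ precedes all of $L$.

If $v_{j+1}$ is renewing, put $L_{j+1}:=L$. This is a subset of $Y_{v_j}-y(v_{j+1})=W(v_{j+1})$. When $j\geq1$, the links $y(v_1),\dots,y(v_j)$ precede the first vertex of $L_j$, and hence they precede all of $L$.

If $v_{j+1}$ is keeping, put $L_{j+1}:=L_j$. This is a subset of $W(v_j)=W(v_{j+1})$. The link $y(v_{j+1})$ precedes the first vertex of $L$, and hence it precedes all of $L_j$. The second property holds in both cases. □

Let $q:=q_{v_h}$. The $h$ vertices of $L_h$ are out-neighbors of $q$, so at least one of them precedes $q$. By the second property, all of $y(v_1),\dots,y(v_h)$ precede $q$. By the first property, all of $q_{v_0},\dots,q_{v_{h-1}}$ come after $q$. For each $0\le j<h$, the digraph contains the path

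$$q\to y(v_h)\to y(v_{h-1})\to\dots\to y(v_{j+1})\to q_{v_j}.$$

Lemma 1 shows that $q$ has cost at least $h$, a contradiction. □

### 3.4 Vertices of out-degree one

A *butterfly contraction* contracts an arc that is the only arc leaving its tail or the only arc entering its head. A *butterfly minor* is obtained from a subdigraph by such contractions. For treewidth, vertices of degree one can be removed safely. We show that contracting vertices of out-degree one is far from safe for Kelly-width.

**Lemma 5.** *The digraph $D_h$ is a butterfly minor of a digraph of Kelly-width at most five.*

*Proof.* For each inner node $v$, add a vertex $z_v$ with the single outgoing arc $(z_v,y(v))$, and redirect to $z_v$ all arcs from $Y_v$ to $y(v)$. Contracting the arcs $(z_v,y(v))$ restores $D_h$.

We order the new digraph recursively. To process a leaf $v$, eliminate $q_v$. To process an inner node $v$, eliminate $Y_v$, process the children one after another, and then eliminate $z_v$ followed by $q_v$. We process the root and finish with $y(r)$.

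A link in $Y_v$ precedes both of its out-neighbors and has cost two. The vertices $z_r$, $q_r$ and $y(r)$ are the last three and have cost at most two.

Now let $v$ be a node with parent $p$. While $v$ is processed, the vertices $q_w$ and $z_w$ are present and the set $Y_w$ is gone, for every proper ancestor $w$ of $v$. In particular $y(v)$ and $W(v)$ are gone. If $v$ is an inner node, then $z_v$ therefore has the out-neighbors $q_p$ and $z_p$ when it is eliminated.

When $q_v$ is eliminated, all other vertices of $T_v$ and all new vertices of its subtree are gone. A path from $q_v$ can leave these vertices only through $W(v)+y(v)$. Its next vertex is then $q_p$ or $z_p$, or else $q_w$ or $z_w$ for the ancestor $w$ with $\emptyset\ne W(v)\subseteq Y_w$. By Lemma 1 the cost of $q_v$ is at most four, and Proposition 1 completes the proof. □

Combining Lemmas 2–5 with Proposition 1 gives our main result.

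**Theorem 1.** *For every $h\ge1$ there is a digraph $D_h$ with at most $3(4h)^h$ vertices and Kelly-width at least $h+1$ such that:*

1. *$D_h$ has DAG-width at most five.*
2. *Five cops win the inert robber game on $D_h$, whereas every monotone winning strategy uses at least $h+1$ cops.*
3. *$D_h$ is a butterfly minor of a digraph of Kelly-width at most five.*

In terms of the number $n$ of vertices, the Kelly-width of $D_h$ is $\Omega(\log n/\log\log n)$. The following bound shows that this is close to the largest possible gap. It comes from the usual balanced separator argument, which we include in Appendix B.

**Proposition 2.** *A digraph on $n$ vertices of DAG-width at most $k$ has Kelly-width at most $k\log_2 n+1$.*

## 4 Lower bounds: Modulator to an Acyclic Digraph

We reduce from the following problem.

> MONOTONE SAT
> **Instance:** A CNF formula $\varphi$ in which every clause is nonempty and has either only positive or only negative literals.
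> **Question:** Is $\varphi$ satisfiable?

This problem is well known to be NP-complete. To reduce from SAT, replace each literal $\neg x$ by a new variable $x'$, and add the clauses $(x\vee x')$ and $(\neg x\vee\neg x')$.

**Theorem 2.** *For every fixed $k\ge4$ it is NP-complete to decide whether $\mathbf{kw}(D)\le k$, even when a set $Q$ of $k$ vertices is given such that $D-Q$ is acyclic.*

*Proof.* Membership in NP follows from Proposition 1. Let $\varphi$ be an instance of MONOTONE SAT. Each occurrence $o$ of a variable in a clause has a sign $s(o)\in\{+,-\}$, and we write $\bar s(o)$ for the opposite sign. Order the occurrences in each clause cyclically, and let $\mathrm{next}(o)$ be the successor of $o$. It has the same sign as $o$.

We construct a digraph $D$ as follows.

- The shared set $Q$ is the disjoint union of sets $Q^+$, $Q^-$ and $Q^0$, of sizes $2$, $2$ and $k-4$. Any two of its vertices are joined by arcs in both directions.
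- For each occurrence $o$ there are three *occurrence vertices* $u_o$, $x_o$ and $y_o$. Their out-neighborhoods are $Q^{\bar s(o)}$, $\{y_o\}$ and $Q^{s(o)}$, respectively.
- There are three kinds of *checkers*.
  - For each occurrence $o$, a checker $a_o$ has out-neighborhood $\{u_o,x_o\}\cup Q^{\bar s(o)}\cup Q^0$.
  - For each occurrence $o$, a checker $b_o$ has out-neighborhood $\{y_o,u_{\mathrm{next}(o)}\}\cup Q^{s(o)}\cup Q^0$.
  - For each positive occurrence $o$ and negative occurrence $o'$ of the same variable, a checker $c_{o,o'}$ has out-neighborhood $\{x_o,y_o,x_{o'},y_{o'}\}\cup Q^0$.
- Every vertex of $Q$ has an arc to every checker.

The construction takes polynomial time and $D-Q$ is acyclic. We show that $D$ has an ordering of cost at most $k-1$ if and only if $\varphi$ is satisfiable. The first claim is our counterpart of the cost formula in [4, Claim 1].

*Claim 1.* Suppose that a checker is eliminated before every vertex of $Q$. Write $[v]=1$ if $v$ precedes this checker, and $[v]=0$ otherwise. Then its cost is given by

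$$\begin{aligned}
\mathrm{cost}(a_o)&=k-[u_o]+[x_o][y_o],\\
\mathrm{cost}(b_o)&=k-[y_o]+[u_{\mathrm{next}(o)}],\\
\mathrm{cost}(c_{o,o'})&=k-[x_o]+[y_o]-[x_{o'}]+[y_{o'}].
\end{aligned}$$

*Proof.* Every checker has out-degree $k$ in $D$. Checkers can be entered only from $Q$, so the internal vertices of the paths in Lemma 1 are occurrence vertices.

Consider $a_o$. If $u_o$ is gone, it is traded for $Q^{\bar s(o)}$, which was already counted. If $x_o$ is gone, it is traded for the one vertex $y_o$, or for the two new vertices of $Q^{s(o)}$ when $y_o$ is gone too.

For $b_o$, the vertex $y_o$ is traded for $Q^{s(o)}$, which was already counted. The vertex $u_{\mathrm{next}(o)}$ is traded for the two new vertices of $Q^{\bar s(o)}$.

For $c_{o,o'}$, eliminating $x_o$ or $x_{o'}$ exposes nothing new, as $y_o$ and $y_{o'}$ are out-neighbors of the checker. The vertices $y_o$ and $y_{o'}$ are traded for the disjoint pairs $Q^+$ and $Q^-$. □

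*Claim 2.* If $D$ has an ordering of cost at most $k-1$, then $\varphi$ is satisfiable.

*Proof.* Let $\prec$ be such an ordering. The first vertex of $Q$ is followed by its $k-1$ out-neighbors in $Q$, so no checker comes after it. Hence Claim 1 applies to all checkers. Call an occurrence $o$ *selected* if $y_o\prec x_o$.

The cost of $b_o$ shows that $y_o\prec u_{\mathrm{next}(o)}$ for every $o$. The cost of $a_o$ shows that $u_o$ precedes $a_o$, and that at least one of $x_o$ and $y_o$ comes after $a_o$. If $o$ is not selected, then $y_o$ is the later of these two, and therefore

$$u_o\prec y_o\prec u_{\mathrm{next}(o)}.$$

This cannot hold all the way around a clause, so every clause has a selected occurrence.

Suppose that a positive occurrence $o$ and a negative occurrence $o'$ of the same variable are both selected. When $c_{o,o'}$ is eliminated we then have $[x_o]\le[y_o]$ and $[x_{o'}]\le[y_{o'}]$. Its cost is at least $k$, which is impossible. Thus some assignment makes all selected literals true, and it satisfies $\varphi$. □

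*Claim 3.* If $\varphi$ is satisfiable, then $D$ has an ordering of cost at most $k-1$.

*Proof.* Fix a satisfying assignment and choose one true occurrence in each clause. We process the clauses one after another, and eliminate $Q$ at the end.

Number the occurrences of the current clause $1,\dots,m$ in cyclic order, such that $m$ is the chosen one. The clause is processed in three steps.

1. Eliminate $y_m$ and then $b_m$.
2. For $i=1,\dots,m-1$, eliminate $u_i$, $a_i$ and $x_i$ in this order. Next eliminate all remaining checkers of the third kind that involve occurrence $i$. Then eliminate $y_i$ followed by $b_i$.
3. Eliminate $u_m$, $a_m$ and $x_m$ in this order.

The two occurrences of a checker $c_{o,o'}$ cannot both be chosen, so every checker is eliminated before $Q$.

Each $a_i$ comes after $u_i$ and before $x_i$. Each $b_i$ comes after $y_i$ and before $u_{\mathrm{next}(i)}$. By Claim 1 these checkers have cost $k-1$.

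When a checker of the third kind is eliminated at occurrence $i$, the vertex $x_i$ is gone and $y_i$ is present. Its other occurrence has the opposite sign and hence lies in another clause. That clause is either untouched or completely processed, so its two terms in Claim 1 cancel. The cost is again $k-1$.

Finally, occurrence vertices have cost at most two, and vertices of $Q$ have cost at most $k-1$. □

The theorem follows from Claims 2 and 3 and Proposition 1. □

The size of the modulator cannot be reduced. If $D-Q$ is acyclic, then repeatedly eliminating a sink of $D-Q$ and finishing with $Q$ has cost at most $|Q|$. Every instance with $|Q|<k$ is therefore a **yes**-instance.

## 5 Conclusions

We have shown that Kelly-width is not bounded by any function of DAG-width, which refutes the conjecture of Hunter and Kreutzer. It is not bounded by any function of the number of cops that catch an inert robber either. Since butterfly minors can increase Kelly-width arbitrarily, the classes of bounded Kelly-width cannot be characterized by the butterfly minors they exclude.

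On the algorithmic side, recognizing Kelly-width at most $k$ is NP-complete for each fixed $k\ge4$. In view of [8], the only remaining case is $k=3$.

We do not know whether the constant five in Theorem 1 can be lowered, or whether the factor $\log\log n$ between Theorem 1 and Proposition 2 can be closed. Our construction also leaves open the other monotonicity question of [7], which concerns the visible robber.

## A Decompositions and strategies from plans

**Lemma 2.** *If $D$ has a $k$-plan, then $D$ has DAG-width at most $k$, and $k$ cops have a winning strategy in the inert robber game on $D$.*

*Proof.* Draw an arc from each member of the plan to each of its successors, and retain the members reachable from $(V(D),\emptyset)$. The result is acyclic, since $|R|$ decreases along arcs. Give a member $d=(R,\Gamma)$ with pivot $p$ the bag $X_d:=\Gamma+p$.

Induction on $|R|$ shows that $X_{\succeq d}=R\cup\Gamma$. For the unique source this set is $V(D)$. For a successor $d'=(R',\Gamma')$ of $d$ we get $X_{\succeq d'}\setminus X_d=R'$, and $N^+(R')\subseteq\Gamma'\subseteq X_d\cap X_{d'}$. This proves the first and third conditions of a DAG-decomposition.

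For the second condition, take a directed path $d_0,\dots,d_m$ with $d_j=(R_j,\Gamma_j)$, and let $v\in X_{d_0}\cap X_{d_m}$. For $j\ge1$ the set $R_j$ is disjoint from $X_{d_0}$. Thus $v\in X_{d_j}$ implies $v\in\Gamma_j\subseteq X_{d_{j-1}}$, and $v$ lies in every bag on the path.

For the game, we define a sequence of cop positions for each member $(R,\Gamma)$ by induction on $|R|$. The sequence will start and end with $\Gamma$, use only vertices of $R\cup\Gamma$, and catch every robber who starts in $R$. Begin with the positions $\Gamma$ and $\Gamma+p$. For each successor in turn, play its sequence and return to $\Gamma+p$. Finish with $\Gamma$. All positions have at most $k$ vertices.

The set $\Gamma$ stays occupied during the first step, so afterwards a robber who started in $R$ is caught or is in $R-p$. He is not disturbed until we play the first successor $(R',\Gamma')$ whose set $R'$ contains his vertex, and by induction that sequence catches him. The sequence for $(V(D),\emptyset)$ is therefore winning. □

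## B A logarithmic upper bound on the gap

**Proposition 2.** *A digraph on $n$ vertices of DAG-width at most $k$ has Kelly-width at most $k\log_2 n+1$.*

*Proof.* We use two facts from [3]. DAG-width does not increase when taking subdigraphs. Also, on a digraph of DAG-width at most $k$, $k$ cops can catch a visible robber who may run in every step along a directed path avoiding the cops that do not move.

It follows that there is a set $X$ of at most $k$ vertices such that every strong component of $D-X$ has at most $n/2$ vertices. Otherwise each cop position would leave a strong component with more than $n/2$ vertices. Any two such components intersect, so the robber could move from one to the next forever.

We construct an ordering of cost at most $k\log_2 n$ by induction, the case $n=1$ being trivial. Eliminate the strong components of $D-X$ one after another, such that arcs between components lead from later to earlier ones. Order each component inductively, and put $X$ last.

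A path that leaves a component $C$ and avoids $X$ remains in earlier components. By Lemma 1, the cost of a vertex of $C$ therefore exceeds its cost within $C$ by at most $|X|$. This gives at most $k\log_2(n/2)+k=k\log_2 n$. The vertices of $X$ have cost less than $k$, and Proposition 1 yields the bound. □
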